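# Flat two-phase free boundaries for fully nonlinear equations are smooth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that flat free boundaries in two-phase problems for $C^1$ fully nonlinear uniformly elliptic operators are $C^{2,\sigma}$, and smooth or analytic when the data are. No convexity is assumed. This answers a question of De Silva, Ferrari and Salsa for all $C^1$ operators, and the $C^1$ hypothesis cannot be dropped in general. In the plane, neither flatness nor differentiability is needed for $C^{2,\sigma}$ regularity. For concave operators in any dimension, neither is needed for a second-order expansion outside a set of dimension less than $n-1$.

## 1. Introduction

Let $n\ge2$, and let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda\le\Lambda$. Let $\mathcal E$ be the class of operators with $F(0)=0$ and $\mathcal M^-(N)\le F(M+N)-F(M)\le\mathcal M^+(N)$. We study continuous solutions in $B_1\subset\mathbb R^n$ of

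$$
\begin{cases}
F_1(D^2u)=f_1&\text{in }\Omega_1=\{u>0\},\\
F_2(D^2u)=f_2&\text{in }\Omega_2=\{u\le0\}^\circ,\\
\partial_\nu u_1=G(\partial_\nu u_2,\nu,x)&\text{on }\Gamma=\partial\Omega_1\cap B_1 .
\end{cases}\tag{1.1}
$$

Here $u_i=u|_{\overline\Omega_i}$, and $\nu$ is the unit normal pointing into $\Omega_1$. Throughout,

$$F_1,F_2\in\mathcal E,\qquad G=G(t,\nu,x)\in C^2([0,\infty)\times\mathbb S^{n-1}\times\overline B_1),\qquad G>0,\qquad \partial_tG\ge0 .$$

The *model problem* is $F_1=F_2=F$ with $G=\sqrt{1+t^2}$.

### Previous results

For fully nonlinear two-phase problems, the best known regularity of flat free boundaries is $C^{1,\gamma}$. See Wang [W] and Argiolas–Ferrari [AF] for zero right-hand side, and De Silva–Ferrari–Salsa [DFS1] for the model problem with sources. The hodograph method of Kinderlehrer–Nirenberg–Spruck [KNS] gives smoothness, but only once second derivatives are controlled up to $\Gamma$.

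De Silva, Ferrari and Salsa [DFS3] closed this gap for *linear* operators and stated the fully nonlinear case as an open problem. It is listed again in the survey [FLS].

The obstacle is the linearized transmission problem, for which the Evans–Krylov theorem is not known even for a single concave operator [DS, §4]. The general estimates for it are $C^{1,\alpha}$ [DFS2, Ob]. The $C^{2,\alpha}$ theorem of Soria-Carro–Stinga [SCS] treats one concave operator with a prescribed jump of the normal derivative, and does not cover the weighted condition that arises here.

For *one* phase, Carducci and Velichkov [CV] proved that flatness implies $C^{2,\alpha}$, and then smoothness, for convex or concave operators.

### New results

We call $u$ a **$(\gamma,L)$-solution** if:

- $\Omega_1$ and $\Omega_2$ are the parts of $B_1$ above and below a graph $x_n=g(x')$;
- $\|g\|_{C^{1,\gamma}}$, $\|u_i\|_{C^{1,\gamma}(\overline\Omega_i)}$ and $\|f_i\|_{C^{0,\gamma}(\overline B_1)}$ are at most $L$;
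- the equations hold in the viscosity sense, and the condition on $\Gamma$ holds pointwise.

The negative phase may degenerate or vanish identically. Constants depending only on $n,\lambda,\Lambda,\gamma,L,G$ are *universal*. We say that $\Gamma$ is **$\delta$-flat** if

$$B_1\cap\{x_n>\delta\}\subset\Omega_1,\qquad B_1\cap\{x_n<-\delta\}\subset\Omega_2 .$$

A point of $\Gamma$ is **regular** if, near it and for some $\sigma>0$, $\Gamma$ is $C^{2,\sigma}$ and $u_1,u_2$ are $C^{2,\sigma}$ up to $\Gamma$.

**Theorem A.** *Let $F_1,F_2\in C^1$. There is $\delta>0$, depending only on universal quantities and on $F_1,F_2$, such that if a $(\gamma,L)$-solution has $\delta$-flat free boundary, then every point of $\Gamma\cap B_{1/2}$ is regular. If $F_i,f_i,G$ are $C^\infty$ (analytic), then $\Gamma\cap B_{1/2}$ is $C^\infty$ (analytic).*

Only $\Gamma$ is assumed flat. The sources need not be small, and $u$ need not be close to a two-plane solution.

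**Corollary B.** *Let $u$ be a Lipschitz viscosity solution of the model problem in the sense of [DFS1], with $F\in\mathcal E\cap C^1$ and $f_i\in C^{0,\alpha}(\overline B_1)$. There is $\delta>0$, depending only on $n,F,\alpha,\|f_i\|_{C^{0,\alpha}}$ and $\operatorname{Lip}u$, such that the conclusions of Theorem A hold if $\Gamma$ is $\delta$-flat.*

**Theorem C.** *Let $n=2$, and let $F_1,F_2\in\mathcal E$ be arbitrary. For every $(\gamma,L)$-solution, every point of $\Gamma\cap B_{1/2}$ is regular.*

**Theorem D.** *Let $F_1,F_2$ be both concave or both convex. There is a universal $\varepsilon>0$ with the following property. For every $(\gamma,L)$-solution there is a set $\Sigma$ with $\mathcal H^{n-1-\varepsilon}(\Sigma)=0$ such that, at each $y\in(\Gamma\cap B_{1/2})\setminus\Sigma$, each $u_i$ agrees with a quadratic polynomial up to $O(|x-y|^{2+\varepsilon})$. If also $F_1,F_2\in C^1$, all these points are regular.*

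In Theorems C and D, too, $\Gamma$ is smooth or analytic near regular points when the data are (§8). Section 9 shows that Theorem A fails for some Lipschitz operators when $n\ge6$. We do not decide whether $\Sigma$ can be nonempty when $n\ge3$.

### Method

We use the key idea of [CV], quadratic improvement of flatness (see also [DFS3]): subtract a quadratic approximation, linearize around it by compactness, iterate, and finish with a hodograph transform.

In [CV] the limit problem has an Evans–Krylov estimate. Here we find three substitutes:

1. For $C^1$ operators the limit is *linear* once the quadratic error is small, as in Savin [Sa]. The initial approximation comes from the Dirichlet boundary estimate, which needs no convexity. Silvestre and Sirakov [SS] combined these two facts at a fixed boundary.
2. In the plane we use the Morrey–Nirenberg estimate.
3. For concave operators we show that the quadratic error improves *on average* along $\Gamma$. This uses a semiconcavity argument from [DS], and gives a free boundary counterpart of the partial regularity theorem of [ASS].

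## 2. Preliminaries

Write $B_r^\pm=B_r\cap\{\pm x_n>0\}$ and $B_r'=B_r\cap\{x_n=0\}$. A *quadratic* is a polynomial of degree at most two.

We use the standard theory in [CC] freely. In particular, $\mathcal E$ is compact under locally uniform convergence, viscosity solutions are stable, and the difference of two solutions of one equation lies in a Pucci class $S$. Touching by paraboloids shows that, for $H\in\mathcal E$ and continuous $h$,

$$H(D^2v)=h\ \text{ in a ball of radius }\tfrac14\quad\Longrightarrow\quad \inf|h|\le C\|v\|_\infty. \tag{2.1}$$

We also use three known estimates.

**(D)** [SS, LZ]. There is $\gamma_1(n,\lambda,\Lambda)>0$ such that the following holds for $0<\gamma<\gamma_1$ and every $H\in\mathcal E$. Suppose $H(D^2v)=f$ in $B_1^+$ and $v=0$ on $B_1'$. Put $N=\|v\|_\infty+\|f\|_{C^{0,\gamma}}$. Then for each $y\in B'_{1/2}$ there is a quadratic $P$, with coefficients bounded by $CN$, such that $|v-P|\le CN|x-y|^{2+\gamma}$. In particular, $\partial_nv\in C^{1,\gamma}(B'_{1/2})$.

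**(N)** [LiZ]. Suppose $H$ is uniformly elliptic and convex or concave, $H(D^2v)=0$ in $B_1^+$, and $\partial_nv=\chi\in C^{1,\gamma}$ on $B_1'$. Then $v$ is locally $C^{2}$ up to $B_1'$.

**(MN)** Morrey–Nirenberg; see [GT, Ch. 12] and [AIM]. In the plane, $W^{2,2}$ solutions of a uniformly elliptic equation $a_{ij}z_{ij}=0$ with measurable coefficients satisfy $\|z\|_{C^{1,\alpha_1}(B_{1/2})}\le C\|z\|_{L^\infty(B_1)}$. The constants $\alpha_1,C$ depend only on the ellipticity.

**Lemma 2.1.** *In (D), suppose only that $v\in C(\overline{B_1^+})$ and $|v|\le\omega$ on $B_1'$. Then there is a quadratic $P$, with coefficients bounded by $CN$, such that $|v-P|\le\omega+CN|x|^{2+\gamma}$ in $B_1^+$.*

*Proof.* Let $\tilde v$ solve the same equation with boundary values $\operatorname{sgn}(v)(|v|-\omega)^+$. Then $\tilde v=0$ on $B_1'$, and $|v-\tilde v|\le\omega$ by comparison. Apply (D) to $\tilde v$. ∎

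## 3. The flat problem

Fix $K\ge1$. For $b,\mu\in[0,K]$ and $\tau\in\mathbb R^{n-1}$ with $|\tau|\le K$, set

$$\mathcal L(p,q)=\big(q'-bp',\ p_n-\tau\cdot p'-\mu q_n\big),\qquad p,q\in\mathbb R^n .$$

A **flat solution** in $B_R$ is a pair $w=(w_1,w_2)$ of functions on $B_R^+$ and $B_R^-$, locally $C^{1,\gamma}$ up to $B_R'$, such that $H_i(D^2w_i)=0$ for some $H_i\in\mathcal E$ and

$$w_2=bw_1,\qquad \partial_nw_1-\tau\cdot\nabla'w_1=\mu\,\partial_nw_2\qquad\text{on }B_R'. \tag{3.1}$$

Up to adding a constant to $w_2$, (3.1) says $\mathcal L(\nabla w_1,\nabla w_2)=0$. Allowing $b=0$ lets us treat degenerate and nondegenerate points together.

Replacing $w_1$ by $w_1(x'-x_n\tau,x_n)$ reduces to $\tau=0$. This shear preserves the trace of $w_1$ and changes the ellipticity constants by a factor depending only on $K$.

**Lemma 3.1 (Liouville theorem).** *There is $\gamma_0(n,\lambda,\Lambda,K)>0$ such that, if $\gamma<\gamma_0$ and $w$ is a flat solution in $\mathbb R^n$ with $|\nabla w_i|\le C(1+|x|)^\gamma$, then $w_1$ and $w_2$ are affine.*

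*Proof.* Assume $\tau=0$. Consider a continuous function $z$ which, on each side of $\{x_n=0\}$, lies in $S$ and is $C^1$ up to the hyperplane. Suppose its one-sided derivatives satisfy $z_n^+=\theta z_n^-$ with $\theta\ge0$. We claim that

$$\operatorname{osc}_{B_{R/8}}z\le(1-c)\operatorname{osc}_{B_R}z, \tag{3.2}$$

with $c>0$ independent of $\theta$. The barrier argument follows [DFS1].

After a reflection, $\theta\le1$. Normalize so that $R=1$, $0\le z\le1$ and $z(\bar x)\ge\frac12$, where $\bar x=e_n/4$. By the Harnack inequality, $z\ge c_1$ on $\overline B_{1/8}(\bar x)$. In the annulus $\frac18<|x-\bar x|<\frac12$ put

$$\psi=c_2\big(|x-\bar x|^{-p}-2^p\big).$$

Choose $p$ so that $\mathcal M^-(D^2\psi)>0$, and $c_2>0$ so that $\psi\le c_1$.

For $\eta>0$, the function $z-\psi-\eta\max(x_n,0)$ has no interior minimum off the hyperplane. On the hyperplane $\psi_n>0$, so a minimum there would give

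$$z_n^+\ge\psi_n+\eta>\theta\psi_n\ge\theta z_n^- ,$$

which is impossible. Letting $\eta\to0$ gives $z\ge\psi\ge c$ in $B_{1/8}$. This proves (3.2).

Define $\gamma_0$ by $(1-c)8^{\gamma_0}=1$. Then any such $z$ with growth $O(|x|^\gamma)$ is constant.

If $b>0$, glue $w_1$ and $w_2/b$ into one function $W$. Each tangential difference $W(\cdot+\xi)-W$ is a function $z$ as above, with $\theta=b\mu$, and so is constant. Thus $W=a\cdot x'+\varphi(x_n)$. The equations force $\varphi$ to be affine on each side.

If $b=0$, apply the same argument to the odd extension of $w_2$. It gives $w_2=c'x_n$. Then apply it to the even extension of $w_1-\mu c'x_n$. ∎

Decrease $\gamma_0$ so that it is below $\gamma_1$ and below the interior $C^{1,\alpha}$ exponent of $\mathcal E$. From now on $\gamma<\gamma_0$.

In the next lemma $T$ is a $C^1$ graph over $\mathbb R^{n-1}$, and $D_1,D_2$ are the closed regions above and below it. Write $[\nabla w]_U=\max_i[\nabla w_i]_{C^{0,\gamma}(D_i\cap U)}$. Convergence of functions on varying regions $D_i$ is understood after the vertical shift that flattens $T$.

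**Lemma 3.2.** *There are $\delta_0,C>0$, depending only on $n,\lambda,\Lambda,K,\gamma$, with the following property. Let $T$ have slope at most $\delta_0$. Let $w_i\in C^{1,\gamma}(D_i\cap\overline B_1)$ solve $H_i(D^2w_i)=h_i$, with $H_i\in\mathcal E$, $h_i$ continuous and $|w_i|,|h_i|\le N$. Suppose that for every ball $U\subset B_1$,*

$$[\mathcal L(\nabla w_1,\nabla w_2)]_{C^{0,\gamma}(T\cap U)}\le\delta_0[\nabla w]_U+N .$$

*Then $\|w_i\|_{C^{1,\gamma}(D_i\cap B_{3/4})}\le CN$.*

*Proof.* We use Simon's blow-up method [Si]. Each $y\in D_i$ is the vertex of a cone of fixed aperture contained in $D_i$. Hence

$$|\nabla w_i(y)|\le C\big(s^{-1}\|w_i\|_\infty+s^\gamma[\nabla w]_{B_s(y)}\big)\qquad\text{if }B_s(y)\subset B_1. \tag{3.3}$$

It therefore suffices to prove

$$\Theta:=\sup_{x\in B_1}d_x^{1+\gamma}[\nabla w]_{B_{d_x/4}(x)}\le CN,\qquad d_x=1-|x| .$$

If this fails, there is a sequence of examples with $\Theta=1$ and $\delta_0,N\to0$. We omit the index and pass to subsequences freely.

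Choose $x$ at which the quantity in the supremum exceeds $\frac12$, and replace $w$ by $w(x+d_x\,\cdot)$. The hypotheses persist, and now

$$[\nabla w]_{B_{1/4}}>\tfrac12,\qquad [\nabla w]_{B_{1/8}(y)}\le2\quad\text{for all }y\in B_{1/4}.$$

Pick $i$ and $y,y^*\in D_i\cap B_{1/4}$ with $|\nabla w_i(y)-\nabla w_i(y^*)|\ge\frac12s^\gamma$, where $s=|y-y^*|>0$. By (3.3), $\nabla w\to0$ uniformly in $B_{1/4}$. Hence $s\to0$.

If $\operatorname{dist}(y,T)/s$ stays bounded, let $\bar y$ be a point of $T$ nearest to $y$. Otherwise let $\bar y=y$ and keep only the component $i$. Put

$$v_j(\xi)=s^{-1-\gamma}\big(w_j(\bar y+s\xi)-w_j(\bar y)-s\nabla w_j(\bar y)\cdot\xi\big).$$

These functions vanish at the origin together with their gradients, and $[\nabla v]\le2$ on balls exhausting $\mathbb R^n$. They solve equations with operators in $\mathcal E$ and right-hand sides tending to zero. So they converge locally in $C^1$. The limit satisfies $|\nabla v_j|\le2|\xi|^\gamma$, and $\nabla v_i$ is not constant.

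In the first case, $|\mathcal L(\nabla v_1,\nabla v_2)|\le(2\delta_0+N)|\xi|^\gamma\to0$ on the rescaled graphs. The limit is then a flat solution in $\mathbb R^n$, contradicting Lemma 3.1. In the second case the limit solves one equation in all of $\mathbb R^n$. It is affine by the interior $C^{1,\gamma_0}$ estimate, again a contradiction. ∎

## 4. Second-order behaviour of flat solutions

For a pair $w$ and a point $y$ of the hyperplane, define

$$e(y,s)=s^{-2}\inf_{Q_1,Q_2}\max\Big\{\|w_1-Q_1\|_{L^\infty(y+B_s^+)},\ \|w_2-Q_2\|_{L^\infty(y+B_s^-)}\Big\},$$

where $Q_1,Q_2$ range over all quadratics.

**Proposition 4.1.** *Let $w$ be a flat solution in $B_{3/4}$. As $s\to0$:*

*(a) if $H_1,H_2$ are linear, then $e(0,s)\to0$;*

*(b) if $n=2$, then $e(0,s)\to0$;*

*(c) if $H_1,H_2$ are both concave or both convex, then $\int_{B'_{1/2}}e(y,s)^{1/2}\,dy\to0$.*

Part (b) needs a lemma. For uniformly elliptic $H^\pm$ with $H^\pm(0)=0$, write $H(M,x)=H^\pm(M)$ when $\pm x_2>0$. Let $\mathcal Q$ be the set of $C^1$ functions on $\mathbb R^2$ that are quadratic on each half-plane and solve $H(D^2Q,x)=0$ there.

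**Lemma 4.2.** *Let $W$ be $C^1$ near $0\in\mathbb R^2$, and suppose $|H(D^2W,x)|\le C_0|x|^\gamma$ in the viscosity sense off the line $\{x_2=0\}$. Then*

$$\hat e(s):=s^{-2}\inf_{Q\in\mathcal Q}\|W-Q\|_{L^\infty(B_s)}\to0\qquad(s\to0).$$

*Proof.* We first construct regular solutions. Let $M^\circ$ be the trace-free part of $M$, with the Frobenius norm. The equation $H(M,x)=0$ can be written as $\operatorname{tr}M=h(M^\circ,x)$.

The difference of two distinct zeros of $H(\cdot,x)$ has eigenvalues of opposite signs and comparable sizes. Therefore $h(\cdot,x)$ has Lipschitz constant $k\sqrt2$ for some $k<1$. On a disc, the Miranda–Talenti inequality $\|D^2v\|_2\le\|\Delta v\|_2$ for $v\in W^{2,2}\cap W_0^{1,2}$ reads

$$\sqrt2\,\|(D^2v)^\circ\|_2\le\|\Delta v\|_2 .$$

By the contraction principle, for any smooth boundary datum there is $V\in W^{2,2}(B_s)\subset C(\overline B_s)$ with $H(D^2V,x)=0$ almost everywhere.

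Both $V$ and its difference quotients in $x_1$ solve linear uniformly elliptic equations. By (MN), $V$ and $\partial_1V$ are locally $C^{1,\alpha_1}$. On each side of the line, the equation expresses $\partial_{22}V$ as a Lipschitz function of $\nabla\partial_1V$. So $V$ is $C^{2,\alpha_1}$ up to the line from both sides, and its two Taylor polynomials at $0$ form an element $Q_V\in\mathcal Q$.

For $Q\in\mathcal Q$, the difference $V-Q$ solves an equation of the same type. The same estimates give

$$\|V-Q_V\|_{L^\infty(B_{\theta s})}\le C\theta^{2+\alpha_1}\|V-Q\|_{L^\infty(B_s)}\qquad(0<\theta\le\tfrac18).$$

Now choose the boundary datum within $s^{2+\gamma}$ of $W$. For large $C_1$ and any $\eta>0$, the functions

$$\pm(W-V)+C_1s^\gamma|x|^2+\eta|x_2|$$

have no interior maximum. Off the line this follows from the equations, since $V$ is $C^2$ there. On the line it follows because $W-V$ is $C^1$. Thus $|W-V|\le Cs^{2+\gamma}$ in $B_s$, and

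$$\hat e(\theta s)\le C\theta^{\alpha_1}\hat e(s)+C_\theta s^\gamma .$$

Choose $\theta$ with $C\theta^{\alpha_1}\le\frac12$ and iterate. ∎

*Proof of Proposition 4.1.*

**Part (a).** Tangential difference quotients of $w$ are flat solutions, uniformly bounded near $0$. By Lemma 3.2, $\nabla'w_i$ is $C^{1,\gamma}$ up to the hyperplane near $0$. The equation then gives $\partial_{nn}w_i\in C^{0,\gamma}$. So $w_i\in C^{2,\gamma}$ near $0$.

**Reduction of (b) and (c) to the trace.** Put $\phi=w_1(\cdot,0)$ and

$$\omega(y,s)=s^{-2}\inf_{q\text{ quadratic}}\|\phi-q\|_{L^\infty(y+B_s')}.$$

We claim that, for a fixed $\theta\in(0,1)$ and all $y\in B'_{1/2}$, $s\le\frac18$,

$$e(y,\theta s)\le\tfrac14e(y,s)+C\omega(y,s). \tag{4.1}$$

Rescale to $y=0$, $s=1$, and note that $\omega\le e$. Let $Q$ and $q$ be best approximations of $w_1$ and $\phi$. The quadratic $\tilde Q=Q-Q(x',0)+q(x')$ satisfies $|w_1-\tilde Q|\le3e$ in $B_1^+$ and $|w_1-\tilde Q|\le\omega$ on $B_1'$.

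By (2.1), $|H_1(D^2\tilde Q)|\le Ce$. After adding $tx_n^2$ with $|t|\le Ce$, we may assume $H_1(D^2\tilde Q)=0$. Lemma 2.1, applied to $w_1-\tilde Q$, approximates $w_1$ in $B_\theta^+$ within $\omega+Ce\,\theta^{2+\gamma}$. The same argument applies to $w_2$, whose trace is $b\phi$. Taking $\theta$ small proves (4.1).

By (4.1), it suffices to prove (b) and (c) with $\omega$ in place of $e$. This is a local statement about $\phi$, so we may assume $\tau=0$. There are two cases.

*Case I: $b\mu>0$.* Set $W=w_1$ for $x_n\ge0$ and $W=b^{-1}w_2(x',b\mu x_n)$ for $x_n\le0$. Then $W$ is $C^1$, has trace $\phi$, and solves a uniformly elliptic equation on each side. The change of variables preserves concavity.

*Case II: $b\mu=0$.* Here $\partial_nw_1=\chi:=\mu\,\partial_nw_2$ on the hyperplane, and $\chi$ is locally $C^{1,\gamma}$. Indeed, either $\mu=0$, or $w_2$ has zero trace and (D) applies.

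**Part (b).** In Case I, apply Lemma 4.2 to $W$. In Case II, put

$$\Psi(x)=\int_{x_1}^{x_1+x_2}\chi(t)\,dt+cx_2^2,$$

with $c$ chosen so that $H_1(D^2\Psi(0))=0$. Then $\Psi\in C^{2,\gamma}$, and on the line $\Psi=0$ and $\partial_2\Psi=\chi$. Apply Lemma 4.2 to the even extension of $w_1-\Psi$, taking $H^+=H_1(D^2\Psi(0)+\cdot)$ and $H^-$ its reflection. In both cases $\omega(0,s)\to0$.

**Part (c).** Replacing $w$ by $-w$ if necessary, assume the operators are concave. We first show that $\phi$ is locally semiconcave. In Case II this follows from (N).

In Case I we argue as in [DS, §4]. For a tangential unit vector $\xi$ and small $t$, let

$$z=t^{-2}\big(W(\cdot+t\xi)+W(\cdot-t\xi)-2W\big).$$

By concavity, $\mathcal M^+(D^2z)\ge0$ off the hyperplane, with suitable ellipticity constants. The inequality also holds across it: $z+\eta|x_n|$ cannot be touched from above on the hyperplane, and we may let $\eta\to0$.

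Since $W$ is Lipschitz, the interior Evans–Krylov estimate gives $|z|\le C/|x_n|$. So $z$ is locally bounded in $L^{1/2}$, uniformly in $t$. The local maximum principle [CC, Theorem 4.8] gives $z\le C$ locally, which is semiconcavity.

Thus $\psi=C|x'|^2-\phi$ is convex on $B'_{2/3}$. By Alexandrov's theorem, $\omega(y,s)\to0$ for almost every $y$. If $\ell$ supports $\psi$ at $y$, then $\psi-\ell$ is nonnegative and convex. Hence

$$s^2\omega(y,s)\le\sup_{y+B_s'}(\psi-\ell)\le C\big(A_{2s}\psi-\psi\big)(y),$$

where $A_{2s}$ denotes the average over $y+B'_{2s}$. For a smooth cutoff $\zeta\ge0$,

$$\int\zeta\,(A_{2s}\psi-\psi)=\int\psi\,(A_{2s}\zeta-\zeta)\le Cs^2 .$$

So $\omega(\cdot,s)^{1/2}$ is bounded in $L^2(B'_{1/2})$ and tends to zero almost everywhere. It therefore tends to zero in $L^1$. ∎

## 5. Linearization around quadratics

Let $u$ be a $(\gamma,L)$-solution. At $x\in\Gamma$, put $t=\partial_\nu u_2\in[0,L]$ and $a=\partial_\nu u_1=G(t,\nu,x)\ge c>0$. Fix a universal $K$ that bounds $t/a$, $\partial_tG$ and $|\nabla_\nu G|/a$. Decreasing $\gamma$, and enlarging the Hölder bounds by a fixed factor, we may assume $\gamma<\gamma_0$.

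A ball $B_r(x)\subset B_1$ is *admissible* if it is centred on $\Gamma$ or contained in one phase. For such a ball, define

$$Z(x,r)=\min_{P}\Big\{r^{-2}\max_i\|u_i-P_i\|_{L^\infty(\Omega_i\cap B_r(x))}+r^{\gamma/2}\big(1+\max_i|D^2P_i|\big)\Big\}.$$

Here $i$ runs over the phases that meet the ball. The $P_i$ are arbitrary quadratics, with no compatibility conditions.

Each phase that meets an admissible ball contains a ball of radius $cr$ inside it, so the minimum is attained. Fix a minimizer $P^{x,r}$ and put $m(x,r)=\max_i|D^2P_i^{x,r}|$. By definition,

$$\frac{1+m(x,r)}{Z(x,r)}\le r^{-\gamma/2}. \tag{5.1}$$

This inequality will absorb the nonlinear errors even when $Z$ and $m$ are large.

Consider a sequence of $(\gamma,L)$-solutions $u^k$, with the same $G$ but possibly different operators and sources. Let $x_k\in\Gamma^k\cap B_{3/4}$ and $r_k\to0$. Write $Z_k,m_k,P^k$ for the associated quantities. Choose rotations with $R_ke_n=\nu(x_k)$, and set

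$$X_k(y)=x_k+r_kR_ky,\qquad w_i^k=\frac{(u_i^k-P_i^k)\circ X_k}{r_k^2Z_k}. \tag{5.2}$$

**Proposition 5.1.** *Along a subsequence, $w^k$ converges locally uniformly in $B_{3/4}$ to a pair $w$ that differs from a flat solution by a pair of quadratics. Moreover:*

*(i) The operators of that flat solution are concave (convex) if the $F_i^k$ are. They are linear if $F_i^k=F_i\in C^1$ are fixed, $Z_k\to0$, and $m_k$ is bounded.*

*(ii) If $X_k(y_k)\in\Gamma^k$, $y_k\to y\in B'_{1/2}$ and $0<\rho\le\frac18$, then*

$$\limsup_{k\to\infty}\frac{Z(X_k(y_k),\rho r_k)}{Z_k}\le e(y,\rho)+\rho^{\gamma/2}. \tag{5.3}$$

*Proof.* We omit $k$ where possible. In $B_1$ we have $|w_i|\le1$. The rescaled free boundary is part of a graph $T$ through $0$ with slope at most $Cr^\gamma$.

**Step 1: the equations.** We have $H_i^k(D^2w_i)=h_i$, where

$$H_i^k(N)=\frac{F_i(D^2P_i+ZRNR^T)-F_i(D^2P_i)}{Z},\qquad h_i=\frac{f_i\circ X-F_i(D^2P_i)}{Z}.$$

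The operators $H_i^k$ lie in $\mathcal E$. By (5.1), $\operatorname{osc}h_i\le Cr^{\gamma/2}$, and then $h_i$ is bounded by (2.1). Along a subsequence, $H_i^k\to H_i$ and $h_i$ tends to a constant $c_i$. The formula for $H_i^k$ shows that $H_i$ has the properties in (i).

**Step 2: the boundary conditions.** Put $p=R^T\nabla u_1\circ X$ and $q=R^T\nabla u_2\circ X$, so that $p(0)=ae_n$ and $q(0)=te_n$. Extend $G$ to $t<0$ as a $C^2$ function.

Both gradients are normal to the free boundary. Hence $\mathcal G(p,q,ry)=0$ on $T$, where

$$\mathcal G(p,q,\xi)=\Big(q'-\frac{q_n}{p_n}p',\ \ |p|-G\Big(\frac{q\cdot p}{|p|},\frac{Rp}{|p|},x_k+R\xi\Big)\Big).$$

This map has uniform $C^2$ bounds near $(ae_n,te_n,0)$. Its differential there in the variables $(p,q)$ is $\mathcal L$, with

$$b=t/a,\qquad\mu=\partial_tG,\qquad\tau=a^{-1}(R^T\nabla_\nu G)'. \tag{5.4}$$

The increment $\Xi=(p-p(0),\,q-q(0),\,ry)$ satisfies $|\Xi|\le Cr^\gamma$. It is the sum of $rZ(\nabla w_1,\nabla w_2,0)$ and an affine function of $y$ with slope at most $Cr(1+m)$. On the ball $|\Xi|\le Cr^\gamma$, the remainder in the first-order Taylor expansion of $\mathcal G$ has Lipschitz constant at most $Cr^\gamma$.

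Divide that expansion by $rZ$ and use (5.1). We obtain

$$\mathcal L(\nabla w_1,\nabla w_2)=A+E\qquad\text{on }T\cap B_1, \tag{5.5}$$

where $A$ is affine, $E(0)=0$, and for all balls $U\subset B_1$,

$$[E]_{C^{0,\gamma}(T\cap U)}\le Cr^{\gamma}[\nabla w]_U+Cr^{\gamma/2}. \tag{5.6}$$

The slope of $A$ is at most $Cr^{-\gamma/2}$, while $y_n$ has Lipschitz constant $Cr^\gamma$ on $T$. So the $y_n$ term of $A$ can be moved into $E$ without affecting (5.6). Thus we may assume $A=A(y')$.

**Step 3: compactness.** Put $N_k=1+|\nabla A|$. Lemma 3.2 bounds $w/N_k$ in $C^{1,\gamma}$ on both sides of $T$ in $B_{3/4}$.

Suppose $N_k\to\infty$. Then $w/N_k\to0$ uniformly, so $\nabla w/N_k\to0$ in $B_{1/2}$ by (3.3). Now (5.5) and (5.6) give $A/N_k\to0$ uniformly on $B'_{1/4}$. This contradicts $|\nabla A|/N_k\to1$.

So $N_k$ is bounded, and by (5.5) so is $A(0)$. We can therefore pass to the limit locally in $C^1$. The limit $w$ is $C^{1,\gamma}$ up to the hyperplane and solves $H_i(D^2w_i)=c_i$. On the hyperplane, $\mathcal L(\nabla w_1,\nabla w_2)$ is affine. That is,

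$$w_2-bw_1=\pi(y'),\qquad \partial_nw_1-\tau\cdot\nabla'w_1-\mu\,\partial_nw_2=\ell(y'),$$

with $\pi$ quadratic and $\ell$ affine. Set

$$Q_1=y_n\ell(y')+t_1y_n^2,\qquad Q_2=\pi(y')+t_2y_n^2,$$

choosing $t_i$ so that $H_i(D^2Q_i)=c_i$. Then $(w_1-Q_1,w_2-Q_2)$ is a flat solution. Its operators $H_i(D^2Q_i+\cdot)-c_i$ satisfy (i).

**Step 4: proof of (ii).** Let $Q^*$ be an optimal pair for $e(y,\rho)$. Use $P_i^k+r_k^2Z_k\,Q_i^*\circ X_k^{-1}$ as a competitor for $Z(X_k(y_k),\rho r_k)$. The first term in the definition of $Z$ is at most $(e(y,\rho)+o(1))Z_k$. The second is at most

$$(\rho r_k)^{\gamma/2}\big(1+m_k+Z_k\max_i|D^2Q_i^*|\big)\le(\rho^{\gamma/2}+o(1))Z_k .\qquad∎$$

## 6. Improvement of flatness and $C^{2,\sigma}$ regularity

Let $B_{r'}(x')\subset B_r(x)$ be both centred on $\Gamma$, or both inside one phase, with $r'\ge\rho_0r$. Equivalence of norms on quadratics gives

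$$\|P_i^{x',r'}-P_i^{x,r}\|_{L^\infty(B_r(x))}\le C(\rho_0)\,r^2\big(Z(x,r)+Z(x',r')\big). \tag{6.1}$$

**Lemma 6.1.** *Let $U_j=B_{r_j}(x_j)$, $j\ge0$, be nested balls, all centred on $\Gamma$ or all inside one phase. Suppose that, for some point $y$ and some $\sigma>0$,*

$$\rho_0\le r_{j+1}/r_j\le\tfrac18,\qquad |y-x_j|<r_j/4,\qquad Z(x_j,r_j)\le Nr_j^\sigma .$$

*Then $P^{x_j,r_j}$ converges to a limit $P^y$, and $|u_i-P_i^y|\le CN|x-y|^{2+\sigma}$ in $\Omega_i\cap U_0$.*

*Proof.* By (6.1), the $l$-th and $(l+1)$-st polynomials differ by at most $CNr_l^{2+\sigma}$ on $U_l$. Hence they differ by at most $CNr_l^\sigma r_j^2$ on $U_j$ when $j\le l$. Summing over $l\ge j$ gives $|u_i-P_i^y|\le CNr_j^{2+\sigma}$ in $\Omega_i\cap U_j$. Finally, $|x-y|\ge\frac34\rho_0r_j$ outside $U_{j+1}$. ∎

**Proposition 6.2 (quadratic improvement of flatness).** *Consider admissible balls with centre in $B_{3/4}$.*

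*(a) Let $F_1,F_2\in C^1$ and $\bar m>0$. There are $\rho_0,z_0>0$ such that, whenever $Z(x,r)\le z_0$ and $m(x,r)\le\bar m$,*

$$Z(x,\rho r)\le\tfrac12Z(x,r)\qquad\text{for some }\rho\in[\rho_0,\tfrac18]. \tag{6.2}$$

*(b) If $n=2$, there are universal $\rho_0,r_0>0$ such that (6.2) holds whenever $r\le r_0$.*

*Proof.* Suppose there are counterexamples with $\rho_0=z_0=r_0=1/k$. Their radii tend to zero; in case (a) this is because $Z\ge r^{\gamma/2}$.

If the balls are centred on the free boundary, Propositions 5.1 and 4.1 give a limit with $e(0,\rho)\to0$. Fix $\rho\le\frac18$ with $e(0,\rho)+\rho^{\gamma/2}<\frac12$. Then (5.3) gives (6.2) for large $k$, a contradiction.

If the balls lie in one phase, use (5.2) with $R_k=I$. Step 1 above and the interior estimates give a $C^1$ limit $w$ solving $H(D^2w)=c$. Subtracting a quadratic, we may assume $c=0$.

In case (a), $H$ is linear and $w$ is smooth. In case (b), Lemma 4.2 applies with $H^+=H^-$, and the elements of $\mathcal Q$ are then single quadratics. In both cases $w$ is approximated by quadratics within $o(\rho^2)$ on $B_\rho$. Step 4 above gives the same contradiction. ∎

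**Proposition 6.3.** *Let $F_1,F_2\in C^1$ and $m_0>0$. There is $z_*>0$, depending only on $m_0,F_1,F_2$ and universal quantities, with the following property. Let $x_0\in\Gamma\cap B_{1/2}$ and $r\le z_*$. If there are quadratics with*

$$|D^2P_i|\le m_0,\qquad|u_i-P_i|\le z_*r^2\quad\text{in }\Omega_i\cap B_{2r}(x_0),$$

*then $x_0$ is regular.*

*Proof.* Take $\rho_0,z_0$ from Proposition 6.2(a) with $\bar m=m_0+4$. Choose $0<\sigma\le\gamma/2$ with $\rho_0^\sigma\ge\frac12$.

*Iteration.* Start from an admissible ball $B_s(x)$, centred in $B_{3/4}$, with $m(x,s)\le m_0+3$ and $Z(x,s)\le z_1$. Apply (6.2) repeatedly. By (6.1), the total change in $m$ is at most $C(\rho_0)z_1$. If $z_1\le z_0$ is small, this is at most $1$, so the iteration never stops.

It produces radii $s_j\ge\rho_0^js$ with

$$Z(x,s_j)\le2^{-j}Z(x,s)\le(s_j/s)^\sigma Z(x,s).$$

By Lemma 6.1,

$$|u_i-P_i^x|\le Cs^{-\sigma}Z(x,s)\,|\cdot-x|^{2+\sigma}\ \text{ in }\Omega_i\cap B_s(x),\qquad |D^2P_i^x|\le m(x,s)+1. \tag{6.3}$$

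*Points of $\Gamma$.* For $y\in\Gamma\cap B_r(x_0)$, the hypothesis gives

$$Z(y,r)\le z_*+z_*^{\gamma/2}(1+m_0),\qquad m(y,r)\le m_0+C\big(z_*+Z(y,r)\big).$$

For small $z_*$ these are at most $z_1$ and $m_0+1$. So (6.3) holds uniformly at all such $y$, and $|D^2P_i^y|\le m_0+2$.

*Points off $\Gamma$.* Let $x\in\Omega_i$ be close to $x_0$. Let $y$ be a nearest point of $\Gamma$, and $d=|x-y|$. Using $P_i^y$ as a competitor gives

$$Z(x,d)\le Cd^\sigma,\qquad m(x,d)\le m_0+2+Cd^\sigma .$$

For small $d$, (6.3) therefore gives $|u_i-P_i^x|\le C|\cdot-x|^{2+\sigma}$ in $B_d(x)$.

It follows that $|P_i^x-P_i^y|\le Cd^{2+\sigma}$ in $B_d(x)$, and hence $|P_i^x-P_i^y|\le Cd^\sigma|\cdot-x|^2$ outside it. Combined with the expansion at $y$, this extends the expansion at $x$ to a fixed neighbourhood of $x_0$ in $\Omega_i$.

So $u_i$ has uniform expansions of order $2+\sigma$ at all points of $\overline\Omega_i$ near $x_0$. By Campanato's characterization, $u_i$ is $C^{2,\sigma}$ up to $\Gamma$ there. Finally,

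$$\nabla g=-\frac{\nabla'u_1}{\partial_nu_1}\big(x',g(x')\big)\in C^{1,\sigma}.\qquad∎$$

**Proof of Theorem C.** Repeat the preceding proof with Proposition 6.2(b), starting at radius $r_0$. No smallness of $Z$ or bound on $m$ is needed to iterate, and $Z(y,r_0)$ and $m(y,r_0)$ are universally bounded. ∎

**Proof of regularity in Theorem A.** Let $x_0\in\Gamma\cap B_{1/2}$ and $\bar x=(x_0',\delta)$. The half-ball $\bar x+B^+_{1/4}$ lies in $\Omega_1$, and $|u_1|\le C\delta$ on its flat face. Lemma 2.1 gives a quadratic $P_1$, with coefficients and Hessian bounded by a universal $m_0$, such that in this half-ball

$$|u_1-P_1|\le C\delta+C|x-\bar x|^{2+\gamma}.$$

Both $u_1$ and $P_1$ vary by at most $C\delta$ along vertical segments in the strip $|x_n|\le\delta$. Argue in the same way in $\Omega_2$. For $\delta\le r\le\frac1{20}$ we obtain

$$|u_i-P_i|\le C(\delta+r^{2+\gamma})\qquad\text{in }\Omega_i\cap B_{2r}(x_0).$$

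Let $z_*$ correspond to $m_0$. Choose $r\le z_*$ with $Cr^\gamma\le z_*/2$, and then $\delta$ with $C\delta\le z_*r^2/2$. Proposition 6.3 shows that $x_0$ is regular. ∎

**Proof of Corollary B.** By the flatness theorem of [DFS1], for small $\delta$ the free boundary is locally a $C^{1,\gamma}$ graph. Its exponent and norm are controlled by the stated data. The boundary $C^{1,\gamma}$ estimate in $C^{1,\gamma}$ domains [LZ] gives the corresponding bounds for $u_1,u_2$, after decreasing $\gamma$.

The free boundary condition then holds pointwise. Indeed, suppose a ball in $\Omega_1$ touches $\Gamma$ at $x$, and let $d$ be the signed distance to its boundary, positive inside. Then $a'd^+-t'd^-$ touches $u$ from below at $x$ whenever $0<a'<\partial_\nu u_1(x)$ and $t'>\partial_\nu u_2(x)$. So $\partial_\nu u_1\le G(\partial_\nu u_2)$ at such points, which are dense in $\Gamma$. Balls in $\Omega_2$ give the reverse inequality on a dense set, and continuity gives equality everywhere.

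After a translation and a fixed dilation, Theorem A applies around each point of $\Gamma\cap B_{1/2}$. ∎

## 7. Partial regularity: proof of Theorem D

**Proposition 7.1 (improvement on average).** *Let $F_1,F_2$ be both concave or both convex. There are universal $\rho_0,r_0\in(0,\frac18]$ with the following property. For $x\in\Gamma\cap B_{3/4}$ and $r\le r_0$, there are $\rho\in[\rho_0,\frac18]$ and finitely many points $x^j\in\Gamma\cap B_{r/2}(x)$ such that*

$$\Gamma\cap B_{r/4}(x)\subset\bigcup_jB_{\rho r/4}(x^j),\qquad \rho^{n-1}\sum_jZ(x^j,\rho r)^{1/2}\le\tfrac14Z(x,r)^{1/2}.$$

*Proof.* Take counterexamples with $\rho_0=r_0=1/k$, and let $w$ be the limit from Proposition 5.1. For small $\rho$, let $\{y^j\}$ be a maximal $\rho/8$-separated subset of $\overline{B'_{1/4}}$.

The discs $y^j+B'_{\rho/16}$ are disjoint. For $y$ in the $j$-th disc, $e(y^j,\rho)\le4e(y,2\rho)$. Therefore

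$$\rho^{n-1}\sum_j\big(e(y^j,\rho)+\rho^{\gamma/2}\big)^{1/2}\le C\int_{B'_{1/2}}e(y,2\rho)^{1/2}\,dy+C\rho^{\gamma/4}.$$

By Proposition 4.1(c), we can fix $\rho$ so that the right side is less than $\frac14$.

Lift each $y^j$ vertically to the $k$-th rescaled free boundary, and let $x^j$ be the image of the lift under $X_k$. The slopes of these graphs tend to zero, so the covering property holds for large $k$. The inequality follows from (5.3). This is a contradiction. ∎

*Proof of Theorem D.* Choose finitely many balls of radius $r_0$, centred on $\Gamma\cap B_{1/2}$, whose concentric quarter-balls cover $\Gamma\cap B_{1/2}$. Give each ball the children $B_{\rho r}(x^j)$ from Proposition 7.1, and repeat. Children are contained in their parent, so all centres stay in $B_{3/4}$.

Choose $\varepsilon>0$ with $\rho_0^{-2\varepsilon}\le2$. Give $B_r(x)$ the weight

$$r^{n-1-2\varepsilon}Z(x,r)^{1/2}.$$

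The children of a ball have total weight at most half of its weight. So the sum of the weights over all generations is finite.

Call a ball *bad* if $Z(x,r)>r^{2\varepsilon}$. A bad ball has weight at least $r^{n-1-\varepsilon}$. Hence

$$\sum_{\text{bad balls}}r^{n-1-\varepsilon}<\infty .$$

Let $\Sigma$ be the set of points lying in infinitely many bad balls. Then $\mathcal H^{n-1-\varepsilon}(\Sigma)=0$.

Each $y\in\Gamma\cap B_{1/2}$ lies in all the quarter-balls of some infinite chain of descendants. If $y\notin\Sigma$, only finitely many balls of this chain are bad. Lemma 6.1 then gives

$$|u_i-P_i^y|\le C_y|x-y|^{2+2\varepsilon}\qquad\text{near }y .$$

If $F_1,F_2\in C^1$, Proposition 6.3 applies at $y$ with $m_0=1+\max_i|D^2P_i^y|$ and $r$ small enough. So $y$ is regular. ∎

## 8. Smoothness and analyticity

The next proposition completes the proof of Theorem A.

**Proposition 8.1.** *If $F_i,f_i,G$ are $C^\infty$ (analytic), then $\Gamma$ is $C^\infty$ (analytic) near each regular point.*

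*Proof.* We use the following classical theorem [ADN; Mo, Ch. 6], as in [KNS]. Consider a $C^{2,\sigma}$ solution of a smooth (analytic) nonlinear second-order system in a half-ball, with boundary conditions of order at most one. If the linearization at a point of the flat boundary is properly elliptic and satisfies the complementing condition, then the solution is smooth (analytic) up to the boundary near that point.

Let the regular point be $0$, with $\nabla u_1(0)=ae_n$ and $\nabla u_2(0)=te_n$. For $y_n\ge0$ near $0$, define $\psi$ by $u_1(y',\psi(y))=y_n$. Set

$$\Phi_1(y)=(y',\psi(y)),\qquad\Phi_2(y)=\big(y',\psi(y)-2y_n/a\big),\qquad\varphi=u_2\circ\Phi_2 .$$

Each $\Phi_i$ is a local $C^{2,\sigma}$ diffeomorphism from $\{y_n\ge0\}$ onto $\overline\Omega_i$. Problem (1.1) becomes a second-order system for $(\psi,\varphi)\in C^{2,\sigma}$. Its boundary conditions are $\varphi=0$ and the transformed free boundary condition, which has order one.

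Vary the identities $u_1\circ\Phi_1=y_n$ and $u_2\circ\Phi_2=\varphi$. With coefficients frozen at $0$, a variation $(\dot\psi,\dot\varphi)$ corresponds to the variations $w_i$ of $u_i$ given by

$$w_1(y',y_n/a)=-a\dot\psi(y),\qquad w_2(y',-y_n/a)=\dot\varphi(y)-t\dot\psi(y).$$

In these unknowns, the principal part of the linearized system is

$$DF_i(D^2u_i(0)):D^2w_i=0,\qquad i=1,2 .$$

This is a pair of real scalar elliptic equations, so the system is properly elliptic. The condition $\dot\varphi=0$ becomes $w_2=bw_1$. By (5.4), the principal part of the other boundary condition is the second equation in (3.1).

The complementing condition requires that there be no nonzero solution of the form $e^{i\xi\cdot y'}V(y_n)$ with $\xi\ne0$ and $V$ exponentially decaying. The real and imaginary parts of such a solution give flat solutions in $\mathbb R^n$ with bounded gradients. By Lemma 3.1 they are affine, and since they decay, they vanish.

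So $\psi$ is smooth (analytic) up to $\{y_n=0\}$. Near $0$, $\Gamma$ is the graph of $\psi(\cdot,0)$. ∎

## 9. The $C^1$ hypothesis cannot be dropped

Let $0<\alpha<1$. Nadirashvili and Vlăduţ [NV] constructed a nonzero viscosity solution $W$ of a uniformly elliptic equation $F_0(D^2W)=0$ in $\mathbb R^5$. It is homogeneous of degree $1+\alpha$ and smooth away from $0$.

Since $s^{-2}W(sx)=s^{\alpha-1}W(x)$, every positive multiple of $W$ solves the same equation. In particular $F_0(0)=0$.

In $\mathbb R^6$, let $M'$ be the upper $5\times5$ block of $M$, and put

$$F(M)=F_0(M')+M_{66},\qquad v=x_6+\delta W(x'),\qquad u=2v^+-v^- .$$

Let $G=G(t)$ be smooth, positive and strictly increasing, with $G(t)=2t$ for $t\ge1$. Since $|\nabla v|\ge1$, the function $u$ solves (1.1) with $F_1=F_2=F$ and $f_1=f_2=0$.

It is an $(\alpha,L)$-solution with $L$ independent of $\delta\le1$. Its free boundary $\{x_6=-\delta W(x')\}$ is $C\delta$-flat, but is not $C^{1,\alpha'}$ for any $\alpha'>\alpha$. Adding dummy variables gives the same example in every dimension $n\ge6$.
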